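\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Inc}{\operatorname{Inc}(\mathbb N)}
\newcommand{\Lim}{\operatorname*{Lim}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\title{Dilators and equivariant monomial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A monomial order is equivariant if it is preserved when an increasing function is applied to the indices of the variables. Hillar, Krone and Leykin have asked for a characterization of these orders, which Lindner has given for the ring $K[x_1,x_2,\ldots]$. We classify them for any finite number of orbits of variables, with index tuples of any length, and for the associated monoid rings. Each order corresponds to exactly one finite tree with normalized weight vectors at its leaves. The proof applies the fine structure of dilators to archimedean classes. As a consequence, we can decide whether an orbit-finite system of linear inequalities over the ordered rationals has a solution.
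\end{abstract}

\keywords{Monomial Order, Equivariant Gr\"obner Basis, Dilator, Orbit-Finite Linear Programming}
\subjclass[2020]{13P10, 06F20, 03F15, 90C05}

\maketitle

\section{Introduction}

A monomial in variables $x_{ab}$ with positive integers $a<b$ can be read as a finite multigraph. Let us compare two such monomials by visiting the vertices from right to left. At a vertex~$y$, we first compare the degrees of~$y$ and then the exponents of $x_{1y},\ldots,x_{y-1,y}$, in this order. At the first difference, the monomial with the larger number is declared to be larger. This yields a well order that is compatible with multiplication. It is also compatible with the monoid $\Inc$ of strictly increasing functions $\pi$ on $\mathbb N=\{1,2,\ldots\}$, which acts by $\pi x_{ab}=x_{\pi(a)\pi(b)}$. The description that we have given is not unique. Nothing changes if the degree of~$y$ counts only the edges to smaller vertices, because the other edges have been compared before we reach~$y$.

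For the general case, fix a finite set~$I$ and a \emph{width} $d_i\geq0$ for each $i\in I$. We consider the polynomial ring over a field~$K$ with variables
\begin{equation*}
x_{i,b}\qquad\text{for $i\in I$ and $b\subseteq\mathbb N$ with $|b|=d_i$},
\end{equation*}
on which $\Inc$ acts through the index sets~$b$. This covers indexing by arbitrary tuples. For example, the variables $x_{ab}$ with unrestricted $a,b\in\mathbb N$ form two orbits of width two and one orbit of width one.

\begin{definition}\label{def:equivariant}
An \emph{equivariant preorder} is a total preorder on the monomials such that $m\preceq m'$ is equivalent to $mn\preceq m'n$ and to $\pi m\preceq\pi m'$, for all monomials $m,m',n$ and all $\pi\in\Inc$. It is an \emph{equivariant monomial order} if it is antisymmetric and well-founded.
\end{definition}

The definition also makes sense for a commutative monoid~$M$ on which $\Inc$ acts by endomorphisms. We say that $M$ has \emph{finite type} if it is generated by the orbits of finitely many elements~$m_i$ such that $\pi m_i$ depends only on $\pi(1),\ldots,\pi(d_i)$, for suitable~$d_i$. In this case $M$ is a quotient of the monoid of monomials above.

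Equivariant monomial orders are what makes it possible to compute Gr\"obner bases up to symmetry. R.~Krone~\cite{krone} and C.~Hillar, R.~Krone and A.~Leykin~\cite{hkl} have posed the problem of characterizing all of them, for a given monoid ring~$KM$. In finitely many variables, the model answer is L.~Robbiano's classification of term orders by real matrices~\cite{robbiano}. In the equivariant case, F.~Lindner~\cite{lindner} has given the complete list for a single orbit of width one, and she has shown that there are infinitely many orders for several such orbits. We know of no classification beyond her case.

Our answer is stated in terms of weighted schemes (Definitions~\ref{def:scheme} and~\ref{def:weighted}). A scheme is a finite tree that prescribes nested loops. Each loop runs upwards or downwards through an interval that is bounded by indices from the outer loops. When we reach a leaf, a set~$a$ of indices has been chosen, and we evaluate a linear form in the exponents of those variables whose index set contains~$a$. The first difference decides the comparison. A weighted scheme is called normal if its linear forms satisfy an orthogonality condition, which removes ambiguities like the one in our example.

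\begin{theorem}\label{thm:main}
The equivariant preorders correspond bijectively to the normal weighted schemes. Each of these has at most $\sum_{i\in I}2^{d_i}$ leaves. For the polynomial ring and for any monoid of finite type, the equivariant monomial orders are singled out by finitely many conditions of linear algebra, which are given in Proposition~\ref{prop:conditions}.
\end{theorem}

In particular, the search for a good order can be confined to a countable list of computable ones.

\begin{corollary}\label{cor:groebner}
If the $\Inc$-orbits of finitely many polynomials form a Gr\"obner basis for some equivariant monomial order, then they do so for one that is given by a scheme with integer weights.
\end{corollary}

Weighted schemes can also replace the separating hyperplanes in Farkas' lemma (Theorem~\ref{thm:farkas}). This leads to the following result, where the variables are indexed by finite sets of rationals. The definitions for the second part are given in Section~\ref{sect:lp}.

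\begin{theorem}\label{thm:lp}
Each of the following problems is decidable in exponential time.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Given rational linear combinations $v,v_1,\ldots,v_m$ of variables, is $v$ a non-negative combination of images of the $v_j$ under order automorphisms of\/~$\Q$?
\item Does a given orbit-finite system of linear inequalities over $(\Q,<)$ have a solution?
\end{enumerate}
The time is polynomial if we bound the number of indices in each~$v_j$ or the width of the system, respectively.
\end{theorem}

For unordered indices, the analogue of~(b) is due to A.~Ghosh, P.~Hofman and S.~Lasota~\cite{ghl}. For ordered indices and variables of width one, Hofman and Lasota~\cite{hofman-lasota} have solved~(a) in polynomial time, with no bound on the number of indices. We are not aware of an earlier decision procedure for ordered indices of larger width.

Our method comes from A.~Freund's work on dilators in reverse mathematics~\cite{freund}. A predilator in the sense of J.-Y.~Girard~\cite{girard} is a functor on linear orders whose terms have finite supports and which is monotone on morphisms. Girard has shown that comparisons between terms are decided by their arguments, in a fixed order of priority. Freund turns this into a dichotomy~\cite[Theorem~3.6]{freund}. Along a descending sequence, either the comparisons are decided at bounded depth, or the predilator contains a lexicographic order of infinite depth, which he calls a thread. An equivariant monomial order is close to being a predilator, although monotonicity can fail (our example has $x_{13}\succ x_{23}$). We apply the analysis by priorities not to the monomials but to their archimedean classes. A dimension count shows that these lie on the bounded side of the dichotomy, so that they form a finite scheme. The remaining work consists in attaching linear forms to this scheme and in finding out which forms are redundant.

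Some of our tools have other precedents. For one orbit, the non-monotone version of Girard's result is a canonical Ramsey theorem that goes back to K.~Leeb (see~\cite{nprv} and the related domination lemma in~\cite{bkl}). The alternating sums in Section~\ref{sect:normal} resemble the `cogs' of M.~Boja\'nczyk, B.~Klin and J.~Moerman~\cite{bkm}. Part~(a) of Lemma~\ref{lem:limits} is an injectivity statement of a kind studied by S.~G\"unt\"urk\"un and A.~Snowden~\cite{guntuerkuen-snowden}, and part~(b) is an instance of V.~Pestov's fixed point theorem~\cite{pestov}. We prove all of these in the form that we need.

\section{Preliminaries}\label{sect:prelim}

In this section, we pass from $\mathbb N$ to $\Q$ and establish a version of Girard's structure theory without monotonicity.

Fix a finite set $S\subseteq\Q$, and let $G$ be the group of order automorphisms of~$\Q$ that fix each point of~$S$. The case $S=\emptyset$ is the one that matters for monomial orders, but several arguments proceed by adding points to~$S$. The $|S|+1$ open intervals that make up $\Q\setminus S$ are called \emph{gaps}. For finite $a\subseteq\Q\setminus S$, we write $G_a$ for the pointwise stabilizer of~$a$ in~$G$. We list the \emph{entries} of $a$ as $a_1<\ldots<a_k$ and put $a|u=\{a_j\,|\,j\in u\}$. The $G$-orbit of $a$ is called a \emph{shape} of width~$k$. It is determined by the number of entries in each gap. When we move some points \emph{slightly}, the intervals that they sweep out are to be disjoint from each other, from $S$ and from all other points under consideration.

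If $G$ acts on a set, a \emph{support} of an element $z$ is a finite set $a\subseteq\Q\setminus S$ such that $G_a$ fixes~$z$. The following is well known.

\begin{lemma}\label{lem:support}
If $z$ has a support, it has a least support $\supp(z)$. The map $gz\mapsto g\supp(z)$ is a bijection between the orbit of~$z$ and a shape.
\end{lemma}
\begin{proof}
Let $a$ be a minimal support. We may define $z(ga)=gz$ for $g\in G$. Suppose that some support $c$ misses an entry~$a_j$. An element of $G_c$ moves $a_j$ slightly upwards and fixes the other entries. So we have $z(a)=z(a')$ for a pair that differs in the $j$-th entry only, with $a_j<a'_j$. All such pairs lie in one orbit. Hence $a\setminus\{a_j\}$ supports~$z$, against minimality. This shows that $a$ is the least support. Now $gz=z$ implies $ga=a$, which yields the second claim.
\end{proof}

Given shapes $O_i$ of width $d_i$ for $i$ in a finite set~$I$, let $V$ be the $\Q$-vector space with basis $x_{i,b}$ for $i\in I$ and $b\in O_i$. The images of a vector under $G$ are its \emph{translates}. If we enlarge~$S$, then $V$ remains a space of this form: we split the orbits and drop the new points from the index sets. A \emph{cone} is a subset of $V$ that contains~$0$ and is closed under sums and non-negative rational multiples. By a \emph{preorder on~$V$} we mean a relation of the form $v\preceq v'\Leftrightarrow v'-v\in P$ for a cone $P$ with $P\cup-P=V$. Its \emph{null space} is $P\cap-P$. We identify monomials with their exponent vectors.

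\begin{lemma}\label{lem:transfer}
For $S=\emptyset$, restriction to monomials is a bijection between the $G$-invariant preorders on $V$ and the equivariant preorders.
\end{lemma}
\begin{proof}
Restrictions are equivariant, since any $\pi\in\Inc$ agrees with an element of~$G$ on a given finite set. Conversely, an equivariant preorder extends uniquely to the vectors with support in~$\mathbb N$, by declaring that $(m-m')/n$ is non-negative when $m\succeq m'$. Any $v\in V$ has a translate with support of the form $\{1,\ldots,k\}$. Each translate with support in $\mathbb N$ is an image of this one under $\Inc$ and thus has the same sign. We must assign this sign to~$v$. The result is a preorder, as finitely many vectors can be translated into $\mathbb N$ simultaneously.
\end{proof}

\begin{lemma}\label{lem:limits}
\textup{(a)} Any $G$-invariant $\Q$-linear map $f:U\to\R$ on an invariant subspace $U\subseteq V$ has an invariant $\Q$-linear extension to~$V$.

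\textup{(b)} For any invariant cone $C\subseteq V$, there is an invariant preorder with null space $C\cap-C$ in which all elements of~$C$ are non-negative.
\end{lemma}
\begin{proof}
Fix a non-principal ultrafilter on $\mathbb N$ and a linear map $\Lim:\R^{\mathbb N}\to\R$ that extends the ultrafilter limit of bounded sequences. Its value does not depend on any finite number of terms. In each gap $J$, choose points $q(J,1)<q(J,2)<\ldots$\,. Given a support $c=\{c_1<\ldots<c_k\}$ of $v$ and numbers $n_1<\ldots<n_k$, let $v\langle n_1,\ldots,n_k\rangle$ be the translate in which each $c_j\in J$ is replaced by $q(J,n_j)$. For $h:V\to\R$ we put
\begin{equation*}
h^*(v)=\Lim_{n_1}\cdots\Lim_{n_k}\ h(v\langle n_1,\ldots,n_k\rangle).
\end{equation*}
A superfluous point in $c$ contributes the limit of a constant sequence. So $h^*(v)$ does not depend on~$c$, and $h^*$ is invariant. Also, finitely many vectors can be treated with a common~$c$. For~(a), let $h$ be any linear extension of~$f$. Then $h^*$ is linear and extends~$f$.

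For~(b), Zorn's lemma yields a maximal cone $P\supseteq C$ with $P\cap-P=C\cap-C$. If neither $v$ nor $-v$ lay in~$P$, we could add $v$ to~$P$. So $P$ defines a preorder. Let $h:V\to\{-1,0,1\}$ be its sign function. For any finitely many vectors, there is a single $g\in G$ such that each of them satisfies $h^*(v)=h(gv)$. Hence $h^*$ is the sign function of a preorder. The latter is as required, since $C$ and $C\cap-C$ are invariant.
\end{proof}

We now describe the linear orders on which $G$ acts with finite supports.

\begin{definition}\label{def:scheme}
A \emph{scheme} over $S$ is a finite sequence of \emph{items}. Each item is either a \emph{leaf} or a triple $(J,\varepsilon,T')$, which consists of a gap~$J$, a sign $\varepsilon\in\{+,-\}$ and a non-empty scheme $T'$ over $S\cup\{y\}$ for $y\in J$. Gaps are specified by their number from the left, so that the choice of $y$ is irrelevant. The linear order $\Gamma_T(S)$ of \emph{positions} of a scheme~$T$ is the ordered sum of the following orders, one for each item. A leaf contributes a single point, and a triple contributes
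\begin{equation*}
\sum_{y\in J}\Gamma_{T'}(S\cup\{y\}),
\end{equation*}
where the order of $J$ is reversed if $\varepsilon=-$.
\end{definition}

When we speak of the leaves of~$T$, we include those of the nested schemes. A position is given by a leaf~$t$ and the set $a$ of points that are chosen on the way to~$t$. Here $a$ ranges over a shape~$O_t$. We write the position as $(t,a)$ and note that $g(t,a)=(t,ga)$ defines an action by order automorphisms. For any shape~$O$, there is an item with a single leaf~$t$ and $O_t=O$: choose the entries from left to right.

For the next two results, let $G$ act by automorphisms on a linear order~$\Gamma$ in which each element has a support. By Lemma~\ref{lem:support}, each orbit consists of distinct elements $\gamma(a)$, where $a=\supp(\gamma(a))$ ranges over a shape~$O$. The following corresponds to Proposition~2.7 of~\cite{freund}.

\begin{lemma}\label{lem:dominant}
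Consider an orbit of width $k\geq1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $l\leq k$ there is a sign $\varepsilon_l$ such that $\gamma(a)$ increases whenever the $l$-th entry alone is moved in direction~$\varepsilon_l$.
\item There is a unique $j\leq k$ such that $\varepsilon_j(b_j-a_j)>0$ implies $\gamma(a)<\gamma(b)$ for all $a,b\in O$.
\end{enumerate}
\end{lemma}

We say that a move in direction $\varepsilon_l$ \emph{raises} $\gamma(a)$, while the opposite move \emph{lowers} it. The $j$-th entry is called \emph{dominant}.

\begin{proof}
Part~(a) holds because the pairs $(a,a')$ that differ only by $a_l<a'_l$ form one orbit. For~(b), let $a^l$ arise from $a$ by a slight raising move of the $l$-th entry. The configuration $(a,a^1,\ldots,a^k)$ is unique up to~$G$. So there is a fixed $j$ for which $\gamma(a^j)$ is the largest of the distinct elements $\gamma(a^l)$.

Say that $a'$ arises from $a$ by a step if the $j$-th entry makes a slight raising move and at most one other entry $a_l$ is moved slightly. We then have $\gamma(a)<\gamma(a')$. This follows from~(a) unless $a_l$ makes a lowering move. In that case, let $c$ arise from $a$ by the move of $a_l$ alone, and observe $a=c^l$ and $a'=c^j$.

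Now assume $\varepsilon_j(b_j-a_j)>0$. Along the line segment from $a$ to $b$ in~$\R^k$, the entries keep a fixed positive distance from each other and from~$S$. Cut the segment into short pieces of equal length. Each piece can be traversed in $k$ steps: in the $l$-th step, the $j$-th entry makes one $k$-th of its move and the $l$-th entry, if $l\neq j$, makes all of its move. This yields $\gamma(a)<\gamma(b)$. Uniqueness holds because two entries can be moved independently.
\end{proof}

The next result corresponds to the analysis of distinct trace elements in Theorem~2.11 of~\cite{freund}.

\begin{proposition}\label{prop:structure}
If $\Gamma$ has finitely many orbits, there is a unique scheme $T$ that admits a $G$-equivariant isomorphism $\Gamma\cong\Gamma_T(S)$. The isomorphism is unique as well.
\end{proposition}
\begin{proof}
Say that two orbits interleave if neither lies entirely below the other. A fixed point interleaves with no other orbit. Consider distinct interleaving orbits $\Delta$ and~$\Delta'$. Let the dominant entry of $\Delta$ lie in the gap~$J$, and assume that its sign is positive (the other case is symmetric). Write $\Delta_y$ for the set of elements with dominant entry~$y$. For $\delta\in\Delta'$ with support~$b$, the set
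\begin{equation*}
Y=\{y\in J\,|\,\text{all elements of $\Delta_y$ lie below $\delta$}\}
\end{equation*}
is a $G_b$-invariant initial segment of~$J$. For $y\in J\setminus Y$ and $y<y'\in J$, all of $\Delta_{y'}$ lies above~$\delta$. So if $Y$ were empty or equal to~$J$, then $\Delta$ would lie on one side of~$\delta$ and hence of~$\Delta'$. It follows that the supremum of $Y$ is an entry $b_l\in J$. By invariance, the same $l$ works for all $\delta\in\Delta'$, and we get
\begin{equation*}
\Delta_y<\delta<\Delta_{y'}\qquad\text{for all $y<b_l<y'$ in $J$}.
\end{equation*}
Thus the $l$-th entry is dominant in $\Delta'$, with the same gap and sign. Moreover, elements of $\Delta\cup\Delta'$ are compared by their dominant entries whenever these differ.

It follows that interleaving is an equivalence relation and that $\Gamma$ is the ordered sum of its classes. Each class is a fixed point or else the sum, over $J$ or its reverse, of the sets of elements with dominant entry $y\in J$. Such a set is a linear order with finitely many $G_{\{y\}}$-orbits, in which the supports over $S\cup\{y\}$ are smaller. We obtain $T$ by induction on the maximal width.

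In $\Gamma_T(S)$, the classes are precisely the items, and the point chosen first is the dominant entry. So the same induction shows that $T$ is unique. An equivariant automorphism of~$\Gamma$ permutes the finitely many elements with a given least support. Since it preserves their order, it is the identity.
\end{proof}

\section{A normal form for invariant preorders}\label{sect:normal}

In this section, we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:groebner}. We keep the set $S$ and the space $V$ from above.

\begin{definition}
A \emph{column} of shape $O$ is a pair $(i,u)$ with $i\in I$ and $u\subseteq\{1,\ldots,d_i\}$ such that $b|u\in O$ holds for $b\in O_i$. A \emph{weight} of shape $O$ is a real function on these columns. The weights form a Euclidean space~$W_O$, with the standard inner product. For $w\in W_O$ and $a\in O$, we define a $\Q$-linear map $w[a]:V\to\R$ by
\begin{equation*}
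w[a](x_{i,b})=\begin{cases}w(i,u)&\text{if $a=b|u$},\\0&\text{if $a\not\subseteq b$}.\end{cases}
\end{equation*}
Given $w\in W_{O'}$ and a set $u$ of entry numbers, the \emph{face} $\partial_uw$ is the weight of shape $\{a'|u\mid a'\in O'\}$ that is determined by
\begin{equation*}
(\partial_uw)[a]=\sum\{w[a']\mid a'\in O'\text{ and }a'|u=a\}.
\end{equation*}
\end{definition}

The sum is finite on each vector. The maps $w[a]$ are precisely the $G_a$-invariant $\Q$-linear maps $V\to\R$ that vanish on all $x_{i,b}$ with $a\not\subseteq b$. The total number of columns is $\sum_i2^{d_i}$, so that $W_O$ is zero for all but finitely many shapes.

The \emph{rational hull} of a set of weights is the least subspace that contains it and is spanned by rational weights. Any weight can be written as $w=\sum_mr_m\psi_m$ with rational weights $\psi_m$ and $\Q$-linearly independent reals~$r_m$. We fix such \emph{components}~$\psi_m$. They span the rational hull of~$w$, and the faces $\partial_u\psi_m$ span the rational hull of~$\partial_uw$. For $v\in V$, we have $w[a](v)=0$ precisely if $\psi_m[a](v)=0$ holds for all~$m$.

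\begin{definition}\label{def:weighted}
A \emph{weighted scheme} is a scheme with a weight $w_t$ of shape $O_t$ for each leaf~$t$. For a position $\gamma=(t,a)$ we put $w_\gamma=w_t[a]$. The \emph{leading position} of $v\in V$ is the greatest $\gamma$ with $w_\gamma(v)\neq0$. The associated preorder gives $v$ the sign of this value, and it makes $v$ null if there is no such position.

A pair $(t',u)$ lies \emph{above} the leaf $t$ if we have $a'|u\in O_t$ and $(t',a')>(t,a'|u)$ for some and hence all $a'\in O_{t'}$. Let $H_t\subseteq W_{O_t}$ be the rational hull of the faces $\partial_uw_{t'}$ for all pairs $(t',u)$ above~$t$. The weighted scheme is \emph{normal} if each $w_t$ is a unit vector that is orthogonal to~$H_t$.
\end{definition}

Only finitely many $w_\gamma(v)$ are non-zero, so we do get an invariant preorder. The space $H_t$ depends only on leaves of larger width and on leaves $t'$ of the same shape with $(t',a)>(t,a)$. Hence the weights of a normal scheme can be chosen one after the other, with no further constraint.

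\begin{example}
The order from the introduction is given by one item $(\Q,+,T')$. The scheme $T'$ over $\{y\}$ has a lower item $((-\infty,y),-,\langle s\rangle)$ with a leaf~$s$, and its upper item is a leaf~$t$. The weight $w_s$ is equal to $1$ on the column $\{1,2\}$, while $w_t$ is equal to $1$ on both $\{1\}$ and $\{2\}$. The pair $(s,\{1\})$ lies above~$t$, but $(s,\{2\})$ does not. So $H_t$ is spanned by the weight that counts edges to larger vertices. In the normal form, $w_t$ counts the edges to smaller vertices.
\end{example}

The spaces $H_t$ describe all redundancies, as the following lemma shows. For a position $\gamma$ of a weighted scheme, we put
\begin{equation*}
V_\gamma=\{v\in V\mid w_\delta(v)=0\text{ for all }\delta>\gamma\}.
\end{equation*}

\begin{lemma}\label{lem:redundant}
For $\gamma=(t,a)$ and $w\in W_{O_t}$, the map $w[a]$ vanishes on $V_\gamma$ if and only if we have $w\in H_t$.
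\end{lemma}
\begin{proof}
Write $\psi_{t',m}$ for the components of~$w_{t'}$. Let $P$ be the set of triples $(t',m,a')$ with $a\subseteq a'\in O_{t'}$ and $(t',a')>\gamma$. Its $G_a$-orbits correspond to the triples $(t',m,u)$ with $(t',u)$ above~$t$. On the vector space $\Q P$ with basis~$P$, we have an action of~$G_a$, and the map
\begin{equation*}
\Psi:V\to\Q P,\qquad\Psi(v)=\sum_{(t',m,a')\in P}\psi_{t',m}[a'](v)\cdot(t',m,a')
\end{equation*}
is equivariant. If we sum the coordinates of $\Psi(v)$ over one orbit, we get the value $(\partial_u\psi_{t',m})[a](v)$. As $\Psi$ vanishes on $V_\gamma$, so does $w[a]$ for any $w\in H_t$.

Now assume $w\notin H_t$. If $w[a]$ vanished on the kernel of~$\Psi$, it would factor through an invariant map on the image. By Lemma~\ref{lem:limits}(a) over $S\cup a$, this map would extend to $\Q P$, where it would be a real combination of sums over orbits. This would give $w\in H_t$. So there is a $v_0$ with $\Psi(v_0)=0$ and $w[a](v_0)\neq0$.

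Put $c=\supp(v_0)\supseteq a$. For each $y\in a$, let $y^-$ result from a slight move that lowers~$\gamma$. For $e\subseteq a$, pick $g_e\in G$ that sends each $y\in e$ to $y^-$ and fixes $c\setminus e$. We have $g_e\gamma\leq\gamma$. Consider
\begin{equation*}
v=\sum_{e\subseteq a}(-1)^{|e|}g_ev_0.
\end{equation*}
For $e\neq\emptyset$, the support of $g_ev_0$ does not contain~$a$. This yields $w[a](v)=w[a](v_0)\neq0$. It remains to show $w_\delta(v)=0$ for $\delta=(t',a')>\gamma$.

We may assume that $a'\subseteq g_ec$ holds for some~$e$, since all summands vanish otherwise. First suppose that $a'$ contains neither $y$ nor $y^-$, for some $y\in a$. Then the summands for any two sets that differ by $y$ are related by an element of~$G_{a'}$, and their contributions cancel. In the remaining case, $e$ is determined by~$a'$, and we have $a\subseteq g_e^{-1}a'$. In view of $g_e^{-1}\delta>g_e^{-1}\gamma\geq\gamma$ and $\Psi(v_0)=0$, we get
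\begin{equation*}
\pm w_\delta(v)=w_\delta(g_ev_0)=w_{g_e^{-1}\delta}(v_0)=0,
\end{equation*}
as required.
\end{proof}

We call a weighted scheme \emph{reduced} if each position is the leading position of some vector. By the lemma, this is equivalent to $w_t\notin H_t$ for all leaves. In particular, normal schemes are reduced.

The next result is an equivariant form of Hahn's embedding theorem. We use H\"older's theorem, which says that an archimedean ordered abelian group embeds into~$\R$, uniquely up to a positive factor (see~\cite{fuchs} for both).

\begin{proposition}\label{prop:existence}
Any invariant preorder on $V$ is given by a reduced weighted scheme with at most $\sum_i2^{d_i}$ leaves.
\end{proposition}
\begin{proof}
Let $N$ be the null space. For $v,v'\notin N$, write $[v]\leq[v']$ if $|v|\preceq n|v'|$ holds for some $n\in\mathbb N$. The resulting archimedean classes form a linear order~$\Gamma$ with an action of~$G$, and any support of $v$ is a support of~$[v]$. For $\gamma\in\Gamma$, let $V_{\leq\gamma}$ and $V_{<\gamma}$ be the subspaces that consist of $N$ and the vectors with $[v]\leq\gamma$ and $[v]<\gamma$, respectively. By H\"older's theorem, there is a $\Q$-linear map $f:V_{\leq\gamma}\to\R$ with kernel $V_{<\gamma}$ that preserves the sign of all vectors of class~$\gamma$. It is unique up to a positive factor.

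Put $a=\supp(\gamma)$. We claim that $f$ is invariant under~$G_a$. By uniqueness, each element of $G_a$ multiplies $f$ by a positive factor. This factor is $1$ if the element fixes a vector $v$ of class~$\gamma$. So $\supp(v)\setminus a$ is a support of $f$ over $S\cup a$, for each such~$v$. Two translates of $v$ under $G_a$ yield disjoint supports, and the claim follows by Lemma~\ref{lem:support}.

Use Lemma~\ref{lem:limits}(a) over $S\cup a$ to extend $f$ to a $G_a$-invariant map $F:V\to\R$. We put $F_{ga}=F\circ g^{-1}$ for $g\in G$. The value $F_{a'}(v)$ depends only on the orbit of the pair $(a',v)$. Given $v\in V$ and $e\subseteq a$, let $a^e$ arise from $a$ by moves of the points in $e$ that raise~$\gamma$ (see Lemma~\ref{lem:dominant}) and are slight with respect to $\supp(v)$. Then
\begin{equation*}
\ell(v)=\sum_{e\subseteq a}(-1)^{|e|}F_{a^e}(v)
\end{equation*}
does not depend on the size of the moves. So $\ell$ is linear and $G_a$-invariant. If $\supp(v)$ misses some $y\in a$, the summands cancel in pairs. This shows that we have $\ell=w[a]$ for a weight~$w$. For $e\neq\emptyset$, the class $\gamma'$ with support $a^e$ in the orbit of $\gamma$ is greater than~$\gamma$, and $F_{a^e}$ vanishes on $V_{<\gamma'}\supseteq V_{\leq\gamma}$. Hence $\ell$ extends~$f$.

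Choose a weight $w_t$ in this way for each orbit $t$ of~$\Gamma$, and write $(t,a)$ for the element of this orbit that has support~$a$. Each map $w_{(t,a)}=w_t[a]$ vanishes on~$N$. For $v\notin N$, we have $w_\delta(v)=0$ for all $\delta>[v]$, while $w_{[v]}(v)$ has the sign of~$v$.

Finally, we show that the weights of the orbits with a common shape $O$ are linearly independent. Fix $a\in O$. In a non-trivial finite combination $\sum c_tw_t$, pick $t$ with $c_t\neq0$ such that $(t,a)$ is least. On a vector of class $(t,a)$, the map $w_t[a]$ is non-zero, while the other maps in the combination vanish. It follows that $\Gamma$ has at most $\sum_O\dim W_O=\sum_i2^{d_i}$ orbits. By Proposition~\ref{prop:structure}, it is the order of positions of a scheme. The latter is reduced, because $[v]$ is the leading position of~$v$.
\end{proof}

\begin{theorem}\label{thm:bijection}
Each invariant preorder on $V$ is given by precisely one normal weighted scheme, which has at most $\sum_i2^{d_i}$ leaves.
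\end{theorem}
\begin{proof}
Start with the reduced scheme from the previous proposition. Replace each $w_t\notin H_t$ by the unit vector in the direction of its projection to the orthogonal complement of~$H_t$. By Lemma~\ref{lem:redundant}, the new form at a position $\gamma$ is a positive multiple of the old one on~$V_\gamma$. So all vectors keep their leading position and their sign. The spaces $V_\gamma$ are thus unchanged, and so are the spaces $H_t$, by the same lemma. Hence the new weighted scheme is normal.

For uniqueness, consider two normal weighted schemes with the same preorder. In a reduced scheme, the leading positions induce an equivariant isomorphism between the archimedean classes and the positions. By Proposition~\ref{prop:structure}, the two underlying schemes coincide and assign the same leading positions. So they have the same spaces $V_\gamma$ and~$H_t$. By uniqueness in H\"older's theorem, their forms satisfy $w'_\gamma=rw_\gamma$ on $V_\gamma$ for some $r>0$. With $\gamma=(t,a)$, Lemma~\ref{lem:redundant} yields $w_t'-rw_t\in H_t$. As both weights are unit vectors orthogonal to $H_t$, they are equal.
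\end{proof}

It remains to recognize the monomial orders. Given a weighted scheme, let $H_O$ be the rational hull of all faces $\partial_uw_t$ that have shape~$O$. For an invariant subspace $U\subseteq V$, put
\begin{equation*}
U^\perp_O=\{w\in W_O\mid w[a]\text{ vanishes on $U$ for $a\in O$}\}.
\end{equation*}
For $S=\emptyset$ and a monoid $M$ of finite type, let $U(M)$ be spanned by the translates of all differences $m-m'$ of monomials with the same image in~$M$.

\begin{proposition}\label{prop:conditions}
Consider a weighted scheme over $S=\emptyset$ and its equivariant preorder.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The preorder is antisymmetric precisely if $H_O=W_O$ holds for all shapes.
\item Let $M$ be a monoid of finite type that admits an equivariant monomial order. The preorder is the pullback of a linear order on $M$ precisely if $H_O=U(M)^\perp_O$ holds for all shapes.
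\item The preorder is well-founded precisely if we have $1\preceq x$ and $x\preceq\pi x$ for all variables~$x$ and all $\pi\in\Inc$.
\end{enumerate}
\end{proposition}

The condition in~(c) concerns the signs of finitely many vectors, since the pairs $(x,\pi x)$ fall into finitely many $G$-orbits.

\begin{proof}
Let $N$ be the null space. We claim $N^\perp_O=H_O$. To see this, add a new lowest item with a single leaf $t$ of shape $O$ and weight zero. We then have $V_{(t,a)}=N$ and $H_t=H_O$, so that Lemma~\ref{lem:redundant} applies. Since $w_t$ lies in $H_{O_t}$ for every leaf, the space $N$ is in turn the common kernel of the maps $w[a]$ with $w\in H_O$. So two weighted schemes have the same null space precisely if they have the same spaces~$H_O$.

For~(b), note that the pullback of an equivariant monomial order on $M$ has null space~$U(M)$. By Theorem~\ref{thm:bijection}, it comes from a weighted scheme. Another preorder is the pullback of a linear order on~$M$ precisely if it has the same ties, i.\,e., the same null space. Now~(b) follows from the previous paragraph. So does~(a), because the coordinate forms on $V$ are among the maps~$w[a]$.

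Concerning~(c), if $x\prec1$ or $\pi x\prec x$ holds, then the powers $x^n$ or the images $\pi^nx$ descend. Conversely, apply Dickson's lemma to the tuples $(b_1,b_2-b_1,\ldots)$. It shows that any infinite sequence of variables contains some $x$ that is followed by some~$\pi x$. Under the given condition, the variables are thus well-quasi-ordered by~$\preceq$. By Higman's lemma~\cite{higman}, any infinite sequence of monomials contains an $m$ and a later $m'$ such that the factors of $m$ are majorized by distinct factors of~$m'$. As the other factors are at least~$1$, we get $m\preceq m'$.
\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:transfer}, Theorem~\ref{thm:bijection} and the previous proposition. Let us spell out the case that is most common in applications.

\begin{example}
Consider the variables $x_{i,j}$ with $1\leq i\leq c$ and $j\in\mathbb N$. Weights of width zero and of width one are vectors $w\in\R^c$. So a normal scheme is a list of rows of two kinds. A \emph{global} row evaluates $w$ on the sum of all exponent vectors $v_j\in\Q^c$. The \emph{local} rows are grouped into blocks. A block runs through the indices $j$ in increasing or decreasing order, and it evaluates all its rows on $v_j$ before it passes to the next index. Normality means that all rows are unit vectors, that a global row is orthogonal to the rational hull of all more significant rows, and that a local row is orthogonal to the rational hull of the more significant local rows. We get a linear order when the local rows have rational hull~$\R^c$. For $c=1$, which is the case of Lindner~\cite{lindner}, this gives twelve linear orders. Six of them make the variables larger than~$1$, and three of these are well orders.
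\end{example}

\begin{lemma}\label{lem:integer}
Given a weighted scheme and finitely many vectors, there are integer weights on the same scheme that give the same signs to these vectors.
\end{lemma}
\begin{proof}
For a vector $v$ with leading position~$\gamma$, we require $w_\delta(v)=0$ for $\delta>\gamma$ and that $w_\gamma(v)$ keeps its sign. For a null vector, we require that all values vanish. These are finitely many homogeneous linear equations and strict inequalities with rational coefficients. They have a real and hence an integer solution.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groebner}]
Apply the lemma to the differences of monomials that occur in the given polynomials and to the vectors from Proposition~\ref{prop:conditions}(c). For each $i\in I$, add a new lowest item whose single leaf reads off the exponent of~$x_{i,b}$. We obtain an equivariant monomial order that selects the same leading monomials in the given Gr\"obner basis. Hence its standard monomials are among those of the old order. Both sets of standard monomials are bases of the quotient ring, so that they coincide.
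\end{proof}

\begin{remark}
The finiteness of $I$ enters the proof of Proposition~\ref{prop:existence} only in the last paragraph. Without it, the other side of Freund's dichotomy does occur. Take one variable for each element of the order $D_L(\Q)$ from Definition~3.1 of~\cite{freund}, and compare vectors by the coefficient of the greatest variable at which they differ. The archimedean classes then form a copy of $D_L(\Q)$, which no finite scheme describes.
\end{remark}

Krone~\cite{krone} has shown that a large class of symmetric toric ideals have finite equivariant Gr\"obner bases for certain orders. Now that all orders are known, one can ask the following.

\begin{question}
Which normal weighted schemes yield finite equivariant Gr\"obner bases for these ideals?
\end{question}

\section{On linear programming with ordered indices}\label{sect:lp}

In this section, we prove Theorem~\ref{thm:lp}. Given a finite list $v_1,\ldots,v_m\in V$, let $C$ be the cone that is generated by all translates of its members. We call $v_j$ \emph{reversible} if we have $-v_j\in C$. If $v\in V$ is fixed by~$G$, then $v\in C$ holds precisely if $-v$ is reversible in the extended list $v_1,\ldots,v_m,-v$. Indeed, an equation $v=v'-rv$ with $v'\in C$ and $r\geq0$ yields $v=v'/(1+r)$. This gives the following version of Farkas' lemma.

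\begin{theorem}\label{thm:farkas}
If $v\in V$ is fixed by $G$, precisely one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $v\in C$.
\item There is a scheme with integer weights and at most $\sum_i2^{d_i}$ leaves for which we have $v\prec0$ and $v_j\succeq0$ for all~$j$.
\end{enumerate}
\end{theorem}
\begin{proof}
The alternatives exclude each other, as the preorder in~(ii) is invariant. If~(i) fails, then $-v$ is irreversible in the extended list. Apply Lemma~\ref{lem:limits}(b) to the cone of this list, and use Proposition~\ref{prop:existence} and Lemma~\ref{lem:integer}.
\end{proof}

Any vector is fixed by $G$ once we add its support to~$S$. So the theorem already shows that membership in $C$ is decidable, since one can search for witnesses of both alternatives. To get a time bound, we follow the recursive structure of schemes. Vectors are given by explicit lists of variables and coefficients.

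\begin{proposition}\label{prop:algorithm}
The reversible members of a list can be computed in time
\begin{equation*}
\big(N\cdot(n+1)^n\big)^{O(n+1)},
\end{equation*}
where $N$ is the size of the input (including~$S$) and $n$ bounds the size of each support.
\end{proposition}
\begin{proof}
A \emph{certificate} is a weighted scheme with a single item for which all $v_j$ are non-negative and at least one is positive. A member that is positive for a certificate is irreversible. Conversely, if some member is irreversible, then a certificate exists. Indeed, Lemma~\ref{lem:limits}(b) and Proposition~\ref{prop:existence} yield a weighted scheme for which all members are non-negative and some are positive. We keep only the greatest item on which some member has a non-zero value.

If $v_j$ is reversible, then so are all members whose translates occur in an expression of $-v_j$ as a positive combination. Hence we may delete an irreversible member without affecting the others. It thus suffices to give a procedure that either finds an irreversible member or shows that no certificate exists. We call it at most $m+1$ times.

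First consider certificates whose item is a leaf. Such a certificate is an invariant linear form, which is given by one number for each orbit of variables. Its existence is a finite linear program, which can be solved in polynomial time.

Next, we treat items $(J,\varepsilon,T')$ for each gap $J$ and each sign~$\varepsilon$. Fix $y\in J$. Let $V^y$ be spanned by the variables whose index set contains~$y$, considered as a space over $S\cup\{y\}$. The weights for the item $(J,\varepsilon,T')$ on $V$ are the same as the weights for $T'$ on~$V^y$. List the $n_j$ points of $\supp(v_j)\cap J$, in decreasing order if $\varepsilon=+$ and in increasing order otherwise. For $1\leq l\leq n_j$, translate $v_j$ so that the $l$-th point goes to~$y$, and delete all variables that do not lie in~$V^y$. Call the result~$v_j^l$. The sign of $v_j$ for the item is the first non-zero sign among $v_j^1,\ldots,v_j^{n_j}$ for~$T'$. Let us say that an invariant preorder on $V^y$ is \emph{good} if this first sign is never negative.

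We maintain numbers $r_j\leq n_j$, which are initially zero, and the list $E$ of all $v_j^l$ with $l\leq r_j$. The supports over $S\cup\{y\}$ have size at most $n-1$, so we can compute the reversible members of $E$ by recursion. As long as there is a $j$ with $r_j<n_j$ such that $v_j^1,\ldots,v_j^{r_j}$ are reversible in~$E$, we increase $r_j$ by one. Inductively, any good preorder makes all members of $E$ non-negative. For it then makes the reversible members null, so that the new vector $v_j^{r_j+1}$ cannot be negative.

When the loop stops, there are two cases. If all members of $E$ are reversible, then $E$ contains all vectors~$v_j^l$. These are null for any good preorder, so that there is no certificate with the given $J$ and~$\varepsilon$. Otherwise, apply Lemma~\ref{lem:limits}(b) to the cone of~$E$. The resulting preorder makes the reversible members null and the others positive. It is good, because for each $j$ either $v_j^{r_j}$ is irreversible and its predecessors are reversible, or we have $r_j=n_j$ and all $v_j^l$ are reversible. By Proposition~\ref{prop:existence}, it is given by a weighted scheme~$T'$. So we have a certificate, and we may report any $v_j$ for which $v_j^{r_j}$ is irreversible.

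The recursion has depth at most~$n$. All lists have at most $m(n+1)^n$ members, and no new coefficients are created. Each call makes a number of direct recursive calls that is polynomial in $N$ and $(n+1)^n$. This yields the time bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}(a)]
Let $S$ be the set of indices in~$v$. If $v_j$ involves at most $n$ indices, its images under all automorphisms of $\Q$ form at most $(2|S|+1)^n$ orbits of~$G$. List one representative for each of them, add~$-v$, and apply the proposition.
\end{proof}

For the second part of the theorem, we adapt the setting of~\cite{ghl} to ordered indices. An \emph{orbit-finite system} over $S$ has a set $X$ of rows and a set $Y$ of unknowns, each of which is a finite disjoint union of shapes. It is given by $G$-invariant functions $A:X\times Y\to\Q$ and $p:X\to\Q$, which are specified by their value on each orbit. Its width $d$ is the maximal width of the shapes. A \emph{solution} is a function $z:Y\to\R$ that is invariant under $G_c$ for some finite~$c$ and satisfies
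\begin{equation*}
\sum_{\eta\in Y}A(\xi,\eta)\,z(\eta)\geq p(\xi)\qquad\text{for all }\xi\in X,
\end{equation*}
where each sum is required to have only finitely many non-zero terms. One may also ask for solutions that vanish outside a finite set. The following proof covers both variants.

\begin{proof}[Proof of Theorem~\ref{thm:lp}(b)]
A \emph{cell} of $X$ or $Y$ is a $G_c$-orbit, for some finite~$c$. It is described by the position of each entry relative to $S\cup c$, which involves at most two points per entry. So we may assume $|c|\leq2d$, and the cells form finitely many $G$-orbits. Call a cell $Z\subseteq Y$ admissible if each row has only finitely many non-zero coefficients in~$Z$. The product $A1_Z$ with the indicator function is then defined. For a row~$\xi$, the non-zero coefficients in $Z$ form a union of orbits of $G_{c\cup\xi}$. This union is finite precisely if all its members have their entries in $c\cup\xi$. So admissibility and $A1_Z$ can be computed by an inspection of order types.

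A solution $z$ is a linear combination of indicator functions of admissible cells, namely of the $G_c$-orbits on which it is non-zero. Also, $Az-p$ is a non-negative combination of indicator functions of cells of~$X$. Hence the system is solvable precisely if $p$ is a non-negative combination of the functions
\begin{equation*}
\pm A1_Z\quad\text{for admissible cells $Z\subseteq Y$}\qquad\text{and}\qquad-1_{Z'}\quad\text{for cells $Z'\subseteq X$}.
\end{equation*}
As these functions are rational, it makes no difference whether we allow real coefficients. For solutions that vanish outside a finite set, we use only the cells $Z$ with one element.

It remains to embed the rational functions on a shape~$O$ that have a support into a space of the form~$V$. We use recursion on the width, for all $S$ simultaneously. Width zero is trivial. Otherwise, write the arguments of such a function as $f(b,y)$, where $y$ is the largest entry and lies in the gap~$J$. For fixed~$b$, we have a step function of $y$ on a final segment of~$J$. Let $f_\infty(b)$ be its final value. Let $f_y^+(b)$ and $f_y^-(b)$ be the differences between $f(b,y)$ and the right and left limits at~$y$. These data determine~$f$, and $f_y^\pm$ is zero unless we have $y\in\supp(f)$. The function $f_\infty$ is defined on a shape over~$S$, and $f_y^\pm$ is defined on a shape over $S\cup\{y\}$. Both have smaller width. We embed them recursively, with three separate families of variables, and we add $y$ to the index sets that come from~$f_y^\pm$. The sum of the resulting vectors defines an injective and equivariant linear map, which does not enlarge supports.

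We have reduced the system to a question about the cone of a list with supports of size at most~$2d$, where the target $p$ is fixed by~$G$. For an input of size~$N$, the list can be computed in time $(N+d)^{O(d+1)}$. Now Proposition~\ref{prop:algorithm} applies.
\end{proof}

The same algorithm answers the basic question that arises when one wants to vary the order in a Gr\"obner basis computation.

\begin{corollary}
Given finitely many polynomials with one marked monomial each, it is decidable whether some equivariant monomial order makes all marked monomials leading.
\end{corollary}
\begin{proof}
List the differences between each marked monomial and the other monomials of its polynomial. Add representatives for the variables $x$ and for the non-zero vectors $\pi x-x$. If the desired order exists, then all members are positive, so that none is reversible. If none is reversible, then the cone $C$ of the list satisfies $C\cap-C=\{0\}$. In this case, Lemma~\ref{lem:limits}(b) and Proposition~\ref{prop:conditions}(c) yield the desired order.
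\end{proof}

Our time bound leaves room for improvement, in view of the result of Hofman and Lasota for width one.

\begin{question}
Can the problem from Theorem~\ref{thm:lp}(a) be solved in polynomial time when only the widths $d_i$ are bounded, but not the number of indices in the vectors~$v_j$?
\end{question}

\end{document}
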